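\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\backslash}
\newcommand{\model}{\mathfrak{M}}
\newcommand{\tran}{\mathcal{T}}
\newcommand{\inv}{\mathcal{R}}
\newcommand{\mira}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\seg}{\mathfrak{s}}
\newcommand{\hf}{\frac12}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\LQ}{LQ}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wh}{wh}
\newcommand{\smth}{\mathrm{sm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
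\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Model transition for the symplectic group]{Model transition for distinguished representations of the symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible representations of the $p$-adic symplectic group of rank $2n$ which have both an $\Sp_n\times\Sp_n$-model and a degenerate Whittaker model along the Siegel Levi subgroup. For every one of them the two models are unique and are exchanged by explicit, mutually inverse integral transforms. This extends a theorem of Lapid and Mao to its full range.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a reductive $p$-adic group, $H$ a closed subgroup and $\chi$ a character of $H$. An irreducible representation $\sigma$ of $G$ is \emph{distinguished} by $(H,\chi)$ if $\Hom_H(\sigma,\chi)\ne0$. When this space is a line, $\sigma$ has exactly one realization $\model^{(H,\chi)}\sigma$ on left $(H,\chi)$-equivariant functions, called a \emph{model}. Two models of $\sigma$ are isomorphic, but no formula comes with this fact. Lapid and Mao \cite{LM} raised the problem of writing the isomorphism and its inverse as integral transforms, which they call \emph{model transitions}.

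Their principal example is the following. Let $G=\Sp_{2n}\subset\GL_{4n}$ and $H=\Sp_n\times\Sp_n$. Let $N$ be the maximal unipotent subgroup of $G$, and let $\psi_N$ be a character of $N$ which is non-degenerate on the Siegel Levi subgroup $\GL_{2n}$ and trivial on the Siegel unipotent radical. Consider the formal expressions
\begin{equation}\label{eq: two}
\tran f(g)=\int_{N\cap H\bs N}f(ug)\psi_N(u)^{-1}\,du,\qquad
\inv W(g)=\int_{N\cap H\bs\mira\cap H}W(hg)\,dh,
\end{equation}
where $\mira$ is the stabilizer of the first basis vector. Let $\pi$ be an irreducible \emph{tempered} representation of $\GL_{2n}$ of metaplectic type, that is, with a non-zero $\GL_n\times\GL_n$-invariant form. Let $\LQ(\pi)$ be the Langlands quotient of the representation $I(\pi,\hf)$ of $G$ induced from $\pi\abs{\det}^{\hf}$. By \cite[Theorem 5.1 and Proposition C.1]{LM}, $\LQ(\pi)$ has unique models for $(H,1)$ and for $(N,\psi_N)$, and $\tran$ (suitably regularized) and $\inv$ are mutually inverse maps between them. Temperedness is already needed there to define $\tran$.

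In this paper we treat all representations for which the problem makes sense. Let $\sigma$ be \emph{any} irreducible representation of $G$ which is distinguished by both $(H,1)$ and $(N,\psi_N)$. We prove that
\[
\dim\Hom_H(\sigma,1)=\dim\Hom_N(\sigma,\psi_N)=1
\]
and that \eqref{eq: two} defines mutually inverse isomorphisms
\[
\tran:\model^{(H,1)}\sigma\longrightarrow\model^{(N,\psi_N)}\sigma,\qquad
\inv:\model^{(N,\psi_N)}\sigma\longrightarrow\model^{(H,1)}\sigma
\]
(Theorem \ref{thm: main}). The first integral is a principal value, which turns out to exist for every smooth function on $H\bs G$. The second is defined by analytic continuation, and the absence of a pole is part of the assertion.

The same theorem classifies these representations. The answer is governed by the product
\begin{equation}\label{eq: L}
\LL(z,\phi)=L(\tfrac32+z,\phi)\,L(2+2z,\wedge^2\phi),
\end{equation}
where $\phi$ is a symplectic Langlands parameter of dimension $2n$. A multiset $\lambda$ of cuspidal representations gives rise to representations with both models if and only if it is the cuspidal support of some $\phi$ with $\LL(0,\phi)\ne\infty$. We translate this into explicit conditions on the multiplicities in $\lambda$. Such a $\lambda$ yields two representations if $\abs{\cdot}^{\hf}$ occurs in it more often than $\abs{\cdot}^{\frac32}$, and one otherwise. The representation of $\GL_{2n}$ attached to $\phi$ need not be generic.

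In particular, we find the exact range of validity of the theorem of Lapid and Mao in its original form. If $\pi$ is generic and of metaplectic type, then $I(\pi,\hf)$ has an irreducible $H$-distinguished quotient if and only if $L(\frac32,\pi)L(2,\pi,\wedge^2)\ne\infty$ (Corollary \ref{cor: generic}). This holds for all unitary $\pi$. It fails for $\pi=\abs{\cdot}^{\frac32}\times\abs{\cdot}^{-\frac32}$.

The tempered case is an input to our proof. We deform it analytically, and control the poles of $\inv$ by Matringe's computation of the Bump--Friedberg $L$-factor \cite{Mat}. Most of the work goes into the converse: every representation with both models arises in this way.

The method draws on several earlier ideas. The pair $(G,H)$ comes from the descent construction of Ginzburg--Rallis--Soudry \cite{GRS}. The principal value rests on Fourier inversion, as in \cite{GRS} and in the unfolding of Sakellaridis--Venkatesh \cite{SV}. We use the averaging device of \cite[Lemma 2.5]{LM}, with a symplectic group in place of a torus. The count of degenerate Whittaker functionals follows Tadi\'c's appendix to \cite{LM}. For the converse we combine the subrepresentation theorem of Kato--Takano \cite{KT}, an orbit analysis in the style of Mitra--Offen--Sayag \cite{MOS,Off}, and the partial Jacquet modules of Jantzen and M\'inguez \cite{Jan,Min}. The use of poles of intertwining operators to detect reducibility is familiar from the general linear group; see for instance \cite{LMi}. Other results on model transition can be found in \cite{AM} for Galois periods, and in \cite{Han,Liu}, which relate $H$-distinction to the theta correspondence. We neither use nor prove multiplicity one for $(G,H)$ in general, and we do not consider archimedean fields.

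The transforms $\tran$ and $\inv$ are defined in \S\ref{sec: pv} and \S\ref{sec: inverse}, and the deformation is carried out in \S\ref{sec: inverse}. In \S\ref{sec: dist} we list the candidates for representations with both models. The main theorem is stated in \S\ref{sec: main} and reduced there to two propositions, which are proved in \S\ref{sec: unique} and \S\ref{sec: necessary}. Two appendices contain the orbit computation and a necessary condition for irreducibility.

\subsection{Notations}
Let $F$ be a finite extension of $\mathbb Q_p$ (any $p$), with residue field of size $q$. Fix a non-trivial character $\psi$ of $F$. Groups are identified with their $F$-points. Representations are smooth and complex. Parabolic induction (written $\times$ and $\rtimes$) and Jacquet modules are normalized.

\begin{itemize}
\item $\Sp_l$ is the symplectic group of rank $l$. We write $G=\Sp_{2n}=\Sp(V)$, where $V$ has the symplectic basis $e_1,\dots,e_{2n},e_{-2n},\dots,e_{-1}$.
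\item $\theta\in G$ is given by $\theta e_{\pm i}=(-1)^{i-1}e_{\pm i}$. Its eigenspaces are $V_1$ and $V_2$, and $H=\Sp(V_1)\times\Sp(V_2)$. We put $H_X=H\cap X$ and $h(\sigma)=\dim\Hom_H(\sigma,1)$. With no pair specified, \emph{distinguished} means $h(\sigma)\ne0$. We use this for all $n\ge0$.
\item $B=TN$ is the upper triangular Borel subgroup, $P=MU$ the Siegel parabolic subgroup and $K$ the standard maximal compact subgroup. We identify $M$ with $\GL_{2n}$. The antidiagonal permutation matrix $w_0\in M$ normalizes $H$.
\item $\psi_N(u)=\psi(u_{1,2}+\dots+u_{2n-1,2n})$, and $\mira$ is the stabilizer of $e_1$ in $G$.
\item $\nu=\abs{\det}$ on any general linear group. We extend $\nu$ from $M$ to a left $U$-invariant, right $K$-invariant function on $G$. We put $I(\pi,s)=\pi\nu^s\rtimes1$.
\item $C^{\smth}$ denotes functions which are right invariant under some open subgroup. Haar measures are normalized as in \cite[\S4.1]{LM}.
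\item The letters $\rho,\xi,\zeta$ denote irreducible cuspidal representations of general linear groups. The \emph{exponent} $e(\rho)\in\R$ is such that $\rho\nu^{-e(\rho)}$ is unitary. We put $\rho^\pm=\rho\nu^{\pm\hf}$. A self-dual $\rho$ is \emph{symplectic} or \emph{orthogonal} according to its Langlands parameter. $\St$ is the Steinberg representation of $\GL_2$.
\end{itemize}

\section{A principal value integral}\label{sec: pv}

Write elements of $T$ as $\diag(t_1,\dots,t_{2n})\in M$. For $1\le i\le2n$ let $U_i\subset N$ be the Heisenberg group with roots $t_i^2$ and $t_it_j^{\pm1}$, $j>i$. Put $N_i=U_1\cdots U_i$, so that $N_0=1$ and $N_{2n}=N$. For $f\in C_c^\infty(H\bs G)$ set
\[
J_if(g)=\int_{H_{N_i}\bs N_i}f(ug)\psi_N(u)^{-1}\,du.
\]
The integrand is compactly supported, because orbits of unipotent groups on the affine variety $H\bs G$ are closed.

\begin{proposition}\label{prop: pv}
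Fix $i$, $g\in G$ and an open subgroup $K_0\subset K$. There are finitely many $x_k\in G$ and $c_k\in\C$ such that $J_if(g)=\sum c_kf(x_k)$ for all right $K_0$-invariant $f\in C_c^\infty(H\bs G)$.
\end{proposition}

\begin{proof}
We use induction on $i$. We have $J_0f=f$, and $J_{2n}=J_{2n-1}$ since $U_{2n}\subset H$. So let $0<i<2n$.

Let $Y_i$ be the span of the $e_{\pm j}$ with $j>i$ and $j-i$ odd. There is an isomorphism $u_i:Y_i\to H_{U_i}\bs U_i$ which is equivariant for $\Sp(Y_i)\subset H$. We have $\psi_N\circ u_i=\psi\circ\ell_i$ for a non-zero linear form $\ell_i$. The groups $H_{U_i}$ and $\Sp(Y_i)$ normalize $N_{i-1}$ and fix the restriction of $\psi_N$ to it. Hence $J_{i-1}f$ is left invariant under both. The function $\varphi(y)=J_{i-1}f(u_i(y)g)$ lies in $C_c^\infty(Y_i)$, and its Fourier transform satisfies
\begin{equation}\label{eq: FT}
J_if(sg)=\hat\varphi(\ell_i\circ s),\qquad s\in\Sp(Y_i).
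\end{equation}

The group $\Sp(Y_i)$ acts transitively on $Y_i^*\setminus\{0\}$. Therefore the orbit of $\ell_i$ under $\Sp(Y_i)\cap gK_0g^{-1}$ is compact and open, and $\hat\varphi$ is constant on it by \eqref{eq: FT}. Let $\beta$ be the characteristic function of this orbit divided by its volume. Then
\[
J_if(g)=\int_{Y_i^*}\hat\varphi\,\beta=\int_{Y_i}\varphi\,\hat\beta.
\]
Here $\hat\beta\in C_c^\infty(Y_i)$ is independent of $f$, and $\varphi$ is invariant under a lattice independent of $f$. So the last integral is a fixed finite combination of values of $J_{i-1}f$.
\end{proof}

For arbitrary $f\in C^{\smth}(H\bs G)$ we can now define $J_if(g)=J_i(1_Cf)(g)$, where $C$ is any sufficiently large compact right $K$-invariant subset of $H\bs G$. The formula of Proposition \ref{prop: pv} remains valid. Consequently, a finite linear relation among values of the $J_if$ which holds for all compactly supported right $K_0$-invariant $f$ holds for all right $K_0$-invariant $f$. In particular,
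\[
\tran:=J_{2n}:C^{\smth}(H\bs G)\longrightarrow C^{\smth}(N\bs G,\psi_N)
\]
is a $G$-map.

The regularized integral of \cite{LM} is defined on a space $\mathcal C(H\bs G)$. It is continuous there, point evaluations are continuous, and $C_c^\infty(H\bs G)$ is dense \cite[Lemma 4.4]{LM}. It is therefore the restriction of $\tran$.

\begin{lemma}\label{lem: vanish}
Let $f\in C^{\smth}(H\bs G)$ and $0<i<2n$. If $J_if=0$ then $J_{i-1}f$ is left $U_i$-invariant. Moreover, $\tran$ is injective on $C_c^\infty(H\bs G)$.
\end{lemma}

\begin{proof}
Define $\varphi$ as above. By \eqref{eq: FT} and the preceding remarks, for any $\beta\in C_c^\infty(Y_i^*\setminus\{0\})$ the integral $\int\varphi\hat\beta$ is a finite combination of values of $J_if$. If $J_if=0$, then $\varphi$ is orthogonal to all test functions with integral zero, so it is constant. If $f$ is compactly supported then so is $\varphi$, and we get $J_{i-1}f=0$.
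\end{proof}

\section{The inverse transform}\label{sec: inverse}

\subsection{}
For $W\in C^{\smth}(N\bs G,\psi_N)$ consider the formal series
\[
\Psi(W,z)=\sum_{k\in\Z}q^{-kz}\int_{\{h\in H_N\bs H_\mira:\ \nu(h)=q^k\}}W(h)\,dh.
\]
We have $H_\mira=H_N(T\cap\mira)(K\cap H_\mira)$. If $t\in T\cap\mira$ and $W$ does not vanish on $tK$, then $t_1=1$ and the ratios $\abs{t_i/t_{i+1}}$ are bounded in terms of an open subgroup $K_0$ fixing $W$. Hence $\Psi(W,z)$ is a Laurent series in $q^{-z}$, and each coefficient is a finite combination of values of $W$ which depends only on $K_0$.

We say that $\inv W$ is \emph{defined} if for every $g\in G$ the series $\Psi(W(\cdot\,g),z)$ represents a rational function of $q^{-z}$ with no pole at $z=0$. In this case we put
\[
\inv W(g)=\Psi(W(\cdot\,g),0).
\]
By Abel's theorem this agrees with \eqref{eq: two} whenever that integral converges absolutely.

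We will use the following results.

\begin{theorem}[Matringe \cite{Mat}]\label{thm: Mat}
Let $\pi$ be an irreducible generic representation of $M$ with parameter $\phi$.
\begin{enumerate}
\item $\pi$ is of metaplectic type if and only if $\phi$ is symplectic.
\item Let $W$ be a Whittaker function of $\pi$ and $\Phi\in C_c^\infty(F^n)$. View the last row $v(x)$ of $x\in H_M$ as an element of $F^n$. Then
\[
\int_{N\cap H_M\bs H_M}W(x)\Phi(v(x))\nu(x)^s\,dx\ \in\ L(s+\tfrac12,\phi)L(2s,\wedge^2\phi)\,\C[q^{\pm s}].
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Lapid--Mao]\label{thm: LM}
Let $\pi$ be irreducible, tempered and of metaplectic type. Then $\LQ(\pi)$ has a unique $(N,\psi_N)$-model. For $W$ in this model the integral $\inv W$ converges absolutely and
\begin{equation}\label{eq: three}
\inv W\in C^{\smth}(H\bs G),\qquad\tran\inv W=W,\qquad\inv W(w_0g)=\epsilon\,\inv W(g),
\end{equation}
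where $\epsilon=\epsilon(\hf,\pi,\psi)$.
\end{theorem}

See \cite[Proposition 4.6, Theorem 5.1, Proposition C.1]{LM}, and \cite[Theorem 3.2]{LM2} for the value of $\epsilon$.

\begin{lemma}\label{lem: BF}
For $\pi$ and $W$ as in Theorem \ref{thm: LM} we have $\Psi(W,z)\in\LL(z,\phi)\,\C[q^{\pm z}]$, where $\phi$ is the parameter of $\pi$.
\end{lemma}

\begin{proof}
After averaging we may assume that $W$ is right invariant under $K\cap H_\mira$. Put $x^*=w_0\,{}^tx^{-1}w_0$ for $x\in M$. Since $\LQ(\pi)\subset I(\pi,-\hf)$ and $\delta_P=\nu^{2n+1}$, we have $W(x)=\nu(x)^nW'(x^*)$ on $M$, where $W'$ is a Whittaker function of $\pi^\vee\simeq\pi$. Also $\delta_{H_B}=\nu^{n+1}\delta_{B\cap H_M}$ on $T$. Thus, up to a positive constant,
\begin{align*}
\Psi(W,z)&=\int_{t_1=1}W(t)\delta_{H_B}(t)^{-1}\nu(t)^{-z}\,dt\\
&=\int_{t_{2n}=1}W'(t)\delta_{B\cap H_M}(t)^{-1}\nu(t)^{1+z}\,dt.
\end{align*}
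By the Iwasawa decomposition this is a constant multiple of the integral in Theorem \ref{thm: Mat}, with $s=1+z$ and with $\Phi$ the characteristic function of a small ball around $(0,\dots,0,1)$.
\end{proof}

\subsection{A deformation}
Let $\phi$ be a symplectic parameter of dimension $2n$. Its irreducible summands correspond to representations $\delta_i\nu^{s_i}$, with $\delta_i$ unitary square-integrable and $s_i\in\R$. Put $\Pi=\delta_1\nu^{s_1}\times\dots\times\delta_r\nu^{s_r}$. We write $\supp\phi$ for the cuspidal support of $\Pi$.

\begin{proposition}\label{prop: deform}
Suppose that $\LL(0,\phi)\ne\infty$. There is an irreducible subrepresentation $\sigma_\phi$ of $C^{\smth}(N\bs G,\psi_N)$ on which $\inv$ is defined and satisfies \eqref{eq: three} with $\epsilon=\epsilon(\hf,\phi,\psi)$. It is a subquotient of $I(\Pi,\hf)$. If $\Pi$ is irreducible then $\sigma_\phi\hra I(\Pi,-\hf)$.
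\end{proposition}

\begin{proof}
For $t\in\C$ define $\Pi_t$ and $\phi_t$ by replacing each $s_i$ with $ts_i$. Then $\phi_t$ is the sum of a fixed tempered symplectic parameter and a parameter of the form $\phi'\oplus\phi'^\vee$. Hence it is symplectic, and its root number $\epsilon$ is independent of $t$. For $t\in i\R$ the representation $\Pi_t$ is irreducible, tempered and of metaplectic type.

Realize all the $I(\Pi_t,\hf)$ on one space by restriction to $K$. To a vector $v$ apply the standard intertwining operator with target $I(\Pi_t^*,-\hf)$, where $\Pi_t^*(x)=\Pi_t(x^*)$, and then the Jacquet integral of $\Pi_t^*$. This gives $W_{v,t}\in C^{\smth}(N\bs G,\psi_N)$. The intertwining operator is meromorphic in $t$, with poles of order bounded independently of $v$, and it is holomorphic on $i\R$ \cite[IV.1, IV.2]{Wal}. The Jacquet integral is an entire family of non-zero functionals. After multiplying by a suitable power of $t-1$ we may therefore assume that all $W_{v,t}$ are holomorphic at $t=1$, and that some $W_{v,1}$ is non-zero. For $t\in i\R$, $W_{v,t}$ lies in the model of $\LQ(\Pi_t)$.

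Write
\[
\LL(z,\phi_t)^{-1}\Psi(W_{v,t},z)=\sum_kc_k(v,t)q^{-kz}.
\]
Each $c_k(v,t)$ is a finite combination of values of $W_{v,t}$ with coefficients entire in $t$. Fix $v$. By Lemma \ref{lem: BF}, for each $t\in i\R$ we have $c_k(v,t)=0$ for large $k$. Since $i\R$ is uncountable, a single bound for $k$ works for uncountably many $t$, hence for all $t$. So the sum is finite, uniformly in $t$. It follows that
\[
\Psi(W_{v,t},0)=\LL(0,\phi_t)\sum_kc_k(v,t)
\]
is meromorphic in $t$. By our assumption it is holomorphic at $t=1$, and $\Psi(W_{v,1},z)$ is rational and regular at $z=0$ with this value.

A right translate of $W_{v,t}$ is a finite combination of functions $W_{v',t}$ with entire coefficients. So $\inv W_{v,t}(g)$ has the same properties for every $g$. By Proposition \ref{prop: pv}, each of the relations \eqref{eq: three} amounts to linear identities among finitely many values of $\inv W_{v,t}$ and $W_{v,t}$, with coefficients independent of $t$. They hold on $i\R$, and therefore at $t=1$.

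The $W_{v,1}$ form a non-zero quotient of $I(\Pi,\hf)$. Take for $\sigma_\phi$ any irreducible subrepresentation of it. If $\Pi$ is irreducible, then $\Pi^*\simeq\Pi$ embeds in the space of Whittaker functions. The space of the $W_{v,1}$ is then isomorphic to the image of the leading coefficient of the intertwining operator, which lies in $I(\Pi,-\hf)$.
\end{proof}

\section{Distinguished representations}\label{sec: dist}

\subsection{Notations}
From now on representations have finite length, and $\le$ refers to the Grothendieck group. For a segment $\seg=[a,b]_\rho=\{\rho\nu^a,\dots,\rho\nu^b\}$ let $Z(\seg)$ and $\Delta(\seg)$ be the irreducible subrepresentation and the irreducible quotient of $\rho\nu^a\times\dots\times\rho\nu^b$. We say that $\seg$ begins at $\rho\nu^a$ and ends at $\rho\nu^b$. We put
\[
Z_\rho=Z([-\tfrac12,\tfrac12]_\rho)\subset\rho^-\times\rho^+.
\]

A \emph{word} of a representation $\gamma$ of $\GL_l$ or $\Sp_l$ is a sequence $(\xi_1,\dots,\xi_k)$ of total degree $l$ such that $\xi_1\otimes\dots\otimes\xi_k$ occurs in a Jacquet module of $\gamma$. All the irreducible representations to which we apply this notion have words; for distinguished ones this follows from Proposition \ref{prop: D}. Let $\varepsilon_\xi(\gamma)$ be the largest $k$ such that some word of $\gamma$ starts with $k$ copies of $\xi$. For irreducible $\gamma$ on $\Sp_l$ let $c_\gamma(\xi)$ be the multiplicity of $\xi$ in $\sum(\xi_i+\xi_i^\vee)$. It does not depend on the word.

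We collect the standard facts that we need.

\begin{enumerate}
\item[(F1)] (Tadi\'c \cite{Tad}.) Let $\mu^*(\gamma)$ be the sum of the Jacquet modules of $\gamma$ for the Levi subgroups $\GL_k\times\Sp_{l-k}$, $0\le k\le l$. Then
\[
\mu^*(\tau\rtimes\gamma)=\sum(\tau_1\times\tau_3^\vee\times\tau')\otimes(\tau_2\rtimes\gamma').
\]
The sum is over the constituents $\tau_1\otimes\tau_2\otimes\tau_3$ of the Jacquet modules of $\tau$ (empty blocks allowed) and the constituents $\tau'\otimes\gamma'$ of $\mu^*(\gamma)$. Also, $\tau\rtimes\gamma$ and $\tau^\vee\rtimes\gamma$ have the same constituents.

\item[(F2)] (Frobenius reciprocity.) If an irreducible $\gamma$ has a word starting with $\xi_1,\dots,\xi_k$, then $\gamma\hra\tau\rtimes\gamma'$ with $\tau,\gamma'$ irreducible and $\supp\tau=\sum\xi_i$. Conversely, given such an embedding, a word of $\tau$ followed by a word of $\gamma'$ is a word of $\gamma$. If moreover $\tau\times\xi\simeq\xi\times\tau$ and $\varepsilon_\xi(\gamma')>0$, then $\varepsilon_\xi(\gamma)>0$.

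\item[(F3)] For irreducible $\gamma,\gamma',\tau$, we have $\gamma\hra\tau\rtimes\gamma'$ if and only if $\gamma$ is a quotient of $\tau^\vee\rtimes\gamma'$. This follows by composing the contragredient with the involution of \cite[Chapter 4]{MVW}.

\item[(F4)] (Zelevinsky \cite{Zel}.) The only word of $Z(\seg)$ is increasing, and that of $\Delta(\seg)$ is decreasing. If the exponents of the ends of $\seg_1,\dots,\seg_r$ are non-increasing, then $Z(\seg_1)\times\dots\times Z(\seg_r)$ has a unique irreducible subrepresentation $Z(\sum\seg_i)$. Every irreducible representation arises in this way. The other constituents are obtained by repeatedly replacing two linked segments by their union and intersection. The generic representation with support $\lambda$ is a product of $\Delta(\seg)$'s with pairwise unlinked segments, and $\max(0,\lambda(\xi)-\lambda(\xi\nu))$ of these end at $\xi$.

\item[(F5)] Let $\tau$ be irreducible with support $k\,\xi+l\,\xi\nu$. By (F4), $\tau\hra Z([0,1]_\xi)^{\times r}\times\tau'$ for some $r\ge0$ and some generic irreducible $\tau'$, and $\varepsilon_\xi(\tau')=0$ if and only if $k\le l$. In particular, if $\varepsilon_\xi(\tau)=0$ then $\tau$ is generic and $k\le l$.

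\item[(F6)] (\cite{Sh,Hen}.) For $e(\xi)>0$, $\xi\rtimes1$ is reducible if and only if $\xi$ is the character $\nu$ of $\GL_1$, or $\xi=\zeta^+$ with $\zeta$ symplectic. We put $\iota(\xi)=1$ in these cases and $\iota(\xi)=0$ otherwise.

\item[(F7)] (\cite[\S7]{MOS}.) If the representation $Z(\sum\seg_i)$ of $\GL_{2k}$ has a non-zero $\Sp_k$-invariant form, then every $\seg_i$ has even length. In particular it is a subquotient of a product of $Z_\rho$'s, and it is not generic if $k>0$.
\end{enumerate}

For a representation $\gamma$ of $\Sp_l$ let $\wh(\gamma)$ be the number of generic constituents of its Jacquet module along the Siegel parabolic subgroup. On $G$ this equals $\dim\Hom_N(\gamma,\psi_N)$. We call $\gamma$ \emph{weakly generic} if $\wh(\gamma)>0$. From (F1) and (F4) we get
\begin{equation}\label{eq: wh}
\begin{gathered}
\wh(\tau\rtimes\gamma)=\wh(\tau\rtimes1)\wh(\gamma),\qquad\wh(Z_\rho\rtimes1)=1,\\
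\wh(Z(\seg)\rtimes1)=0\quad\text{if $\seg$ has length at least $3$}.
\end{gathered}
\end{equation}
The generic constituent for $Z_\rho\rtimes1$ has support $\rho^-+(\rho^\vee)^-$.

\subsection{The representations $\sigma(\lambda,\eta)$}
We regard multisets of cuspidal representations as multiplicity functions. A multiset $\lambda$ of total degree $2n$ is \emph{symplectic} if $\lambda(\rho^\vee)=\lambda(\rho)$ for all $\rho$, and $\lambda(\rho)$ is even for orthogonal $\rho$. A \emph{datum} is a pair $(\lambda,\eta)$ with $\lambda$ symplectic, $\eta\in\{0,1\}$ and $\eta\le\lambda(\nu^{\hf})$.

Given a datum, let $\pi_0$ be the product of the symplectic $\rho$ with $\lambda(\rho)$ odd, and of $\St$ if $\eta=1$. Write $\lambda=\supp\pi_0+\sum_{i=1}^r(\rho_i+\rho_i^\vee)$ and put
\[
D(\lambda,\eta)=Z_{\rho_1}\times\dots\times Z_{\rho_r}\rtimes\LQ(\pi_0).
\]
Its class in the Grothendieck group depends only on the datum. By Theorem \ref{thm: LM} and \eqref{eq: wh}, $\wh(D(\lambda,\eta))=1$. We denote its unique weakly generic constituent by $\sigma(\lambda,\eta)$. The generic constituent of the Siegel Jacquet module of $\sigma=\sigma(\lambda,\eta)$ has support $\sum\lambda(\rho)\rho^-$, and
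\begin{equation}\label{eq: c}
c_\sigma(\xi)=\lambda(\xi^+)+\lambda(\xi^-).
\end{equation}
As $\lambda$ has finite support, $c_\sigma$ determines $\lambda$.

\begin{proposition}\label{prop: D}
Every irreducible distinguished representation $\sigma$ of $G$ is a constituent of some $D(\lambda,\eta)$. Hence $\dim\Hom_N(\sigma,\psi_N)\le1$, and in the case of equality $\sigma=\sigma(\lambda,\eta)$.
\end{proposition}

\begin{proof}
We first reduce to the case $\sigma\subset C_c^\infty(H\bs G)$. Let $Q$ be a parabolic subgroup which is opposite to $\theta Q\theta$, and let $L=Q\cap\theta Q\theta$. A non-zero $H$-invariant form $\ell$ on $\sigma$ has a constant term $\ell_Q$, which is an $H_L$-invariant form on the Jacquet module. This construction is transitive. If all proper constant terms of a form vanish, then its coefficients are compactly supported modulo the center and the fixed point subgroup. (See \cite{KT} for odd $p$ and \cite{Lag,Del} in general.) Take $Q$ minimal with $\ell_Q\ne0$. As in \cite[Proposition 1.11 and Theorem 7.1]{KT}, we get $\sigma\hra\Ind_Q^G\sigma_L$, where $\sigma_L$ is irreducible and is realized on functions on $H_L\bs L$ with compact support modulo the center.

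The group $Q$ stabilizes a flag of isotropic subspaces on which the alternating form $\langle x,\theta y\rangle$ is non-degenerate. Hence
\[
L=\prod_i\GL_{2k_i}\times\Sp_{2n'},\qquad H_L=\prod_i\Sp_{k_i}\times(\Sp_{n'}\times\Sp_{n'}).
\]
The components of $\sigma_L$ on the general linear factors are covered by (F7). This gives the reduction.

Now let $\sigma\subset C_c^\infty(H\bs G)$. For $f\in\sigma$ and $x\in M$ put
\[
f^P(x)=\nu(x)^{-n}\int_{H_U\bs U}f(ux)\,du.
\]
Since $HP$ is closed and $\delta_P\delta_{H_P}^{-1}=\nu^n$ on $H_M$, we have $f^P\in C_c^\infty(H_M\bs M)$. The $f^P$ form a unitary, hence semisimple, representation whose twist by $\nu^{-\hf}$ is a quotient of the Jacquet module of $\sigma$. By Lemma \ref{lem: vanish}, it has an irreducible summand $\pi$ on which
\[
W_\varphi(x)=\int_{N\cap H_M\bs N\cap M}\varphi(ux)\psi_N(u)^{-1}\,du
\]
is not identically zero. Thus $\pi$ is generic and of metaplectic type, and $\sigma\hra I(\pi,-\hf)$.

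For $\varphi\in\pi$, $t\in T$ and $k\in K\cap M$ we have
\[
W_\varphi(tk)=\delta'(t)\int_{N\cap H_M\bs N\cap M}\varphi(uk)\psi_N(tut^{-1})^{-1}\,du,\qquad\delta'=\delta_{B\cap M}\delta_{B\cap H_M}^{-1}.
\]
The integrand has compact support, uniformly in $k$. Let $0<l<2n$ and $t'=\diag(aI_l,I_{2n-l})$, $a\in F^*$. It follows that $W_\varphi(xt')=\delta'(t')W_\varphi(x)$ for $x=\diag(g,I_{2n-l})$, once the last row of $g$ is small enough. A Whittaker function which vanishes at all such $x$ has zero image in the Bernstein--Zelevinsky derivative $\pi^{(2n-l)}$ \cite[\S1]{CPS}. Hence the center of $\GL_l$ acts on $\pi^{(2n-l)}$ by $\delta'\delta_{B\cap M}^{-\hf}$. This character is trivial for even $l$, and is $\abs{\cdot}^{\hf}$ for odd $l$. The same holds for $l=2n$, since the center of $M$ lies in $H_M$.

Let $\Delta([a,b]_\rho)$ be a factor of $\pi$, with $\rho$ unitary of degree $d$. By the Leibniz rule, $\rho\nu^b$ is a constituent of $\pi^{(2n-d)}$. So is $\rho^\vee\nu^{-a}$, since $\pi$ is self-dual. If $d$ is even we get $a=b=0$. If $d$ is odd we get $b=-a=\frac1{2d}$. As $b-a$ is an integer, $d=1$, and the factor is $\St$. Two factors $\St$ would give the constituent $\nu^{\hf}\times\nu^{\hf}$ for $l=2$, which is excluded.

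Thus $\pi$ is tempered and $\sigma=\LQ(\pi)$. By Theorem \ref{thm: Mat}, $\pi=\tau\times\pi_0\times\tau^\vee$, where $\tau=\rho_1\times\dots\times\rho_r$ is a product of unitary cuspidal representations and $\pi_0$ is as in the definition of $D(\lambda,\eta)$. In this situation $\LQ(\pi)\le Z_{\rho_1}\times\dots\times Z_{\rho_r}\rtimes\LQ(\pi_0)$, by the last paragraph of \cite[Appendix C]{LM}.
\end{proof}

\section{Model transition in the general case}\label{sec: main}

Consider the following conditions on a datum $(\lambda,\eta)$.
\begin{enumerate}
\item[(C1)] If $\lambda(\zeta)<\lambda(\zeta\nu)$ and $\lambda(\zeta)<\lambda(\zeta\nu^{-1})$, then $\zeta$ is orthogonal and $\lambda(\zeta\nu)=\lambda(\zeta)+1$.
\item[(C2)] If $\zeta$ is symplectic and $\lambda(\zeta\nu^{\hf})$ is odd, then $\lambda(\zeta\nu^{\frac32})\le\lambda(\zeta\nu^{\hf})$.
\item[(C3)] $\lambda(\nu^{\frac32})\le\lambda(\nu^{\hf})$.
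\item[(C4)] If equality holds in (C3), then $\eta\equiv\lambda(\nu^{\hf})\pmod2$.
\end{enumerate}

\begin{theorem}\label{thm: main}
Let $\mathcal E$ be the set of irreducible representations of $G$ which are distinguished by both $(H,1)$ and $(N,\psi_N)$.
\begin{enumerate}
\item For $\sigma\in\mathcal E$ the spaces $\Hom_H(\sigma,1)$ and $\Hom_N(\sigma,\psi_N)$ are one-dimensional.
\item For $\sigma\in\mathcal E$ the transform $\inv$ is defined on $\model^{(N,\psi_N)}\sigma$. It is an isomorphism onto $\model^{(H,1)}\sigma$, with inverse $\tran$.
\item The map $(\lambda,\eta)\mapsto\sigma(\lambda,\eta)$ is a bijection from the set of data satisfying \textup{(C1)--(C4)} onto $\mathcal E$.
\item A symplectic multiset satisfies \textup{(C1)--(C3)} if and only if it is the support of a symplectic parameter $\phi$ with $L(\frac32,\phi)L(2,\wedge^2\phi)\ne\infty$.
\end{enumerate}
\end{theorem}

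The next two propositions will be proved in \S\ref{sec: unique} and \S\ref{sec: necessary}.

\begin{proposition}\label{prop: unique}
For every datum, $h(\sigma(\lambda,\eta))\le1$.
\end{proposition}

\begin{proposition}\label{prop: necessary}
Every $\sigma\in\mathcal E$ is of the form $\sigma(\lambda,\eta)$ for a datum satisfying \textup{(C1)--(C4)}.
\end{proposition}

We also need a supply of parameters.

\begin{lemma}\label{lem: param}
Let $\lambda$ be a symplectic multiset satisfying \textup{(C1)--(C3)}. There is a symplectic parameter $\phi$ with support $\lambda$ and $\LL(0,\phi)\ne\infty$. If the inequality in \textup{(C3)} is strict, there are two such parameters with opposite root numbers. If the generic representation with support $\lambda$ is of metaplectic type, we may take its parameter for $\phi$.
\end{lemma}

\begin{proof}
We identify parameters with multisegments. Let $\mathfrak m$ be the multisegment with support $\lambda$ whose segments are pairwise unlinked. It is self-dual. Call the lines $\zeta\nu^\Z$ ($\zeta$ orthogonal) and $\zeta\nu^{\hf+\Z}$ ($\zeta$ symplectic) \emph{bad}. A self-dual multisegment is symplectic if and only if every self-dual segment on a bad line has even multiplicity.

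On a bad line, list the self-dual segments of $\mathfrak m$ as $[-a_i,a_i]_\zeta$ with $a_1\ge\dots\ge a_l$. These are all the segments containing $\zeta$, respectively $\zeta^+$ or $\zeta^-$, since a segment of $\mathfrak m$ is not linked with its dual. So $l=\lambda(\zeta)$ is even in the first case, and $l=\lambda(\zeta^+)$ in the second. If $l$ is odd, add the empty segment with $a_{l+1}=-\hf$. Define $\phi$ by making the replacements
\[
[-a_{2i-1},a_{2i-1}]_\zeta+[-a_{2i},a_{2i}]_\zeta\ \longmapsto\ [-a_{2i-1},a_{2i}]_\zeta+[-a_{2i},a_{2i-1}]_\zeta
\]
on all bad lines. Then $\phi$ is symplectic with support $\lambda$, and $\phi=\mathfrak m$ if $\mathfrak m$ is symplectic. It has the following two properties.
\begin{enumerate}
\item[(a)] The ends of the segments of $\phi$ are those of $\mathfrak m$, together with $\zeta^-$ for each bad line with $l$ odd. The beginnings are the duals of the ends.
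\item[(b)] If two segments of $\phi$ are linked, then they are dual to each other, lie on a bad line, and have multiplicity one.
\end{enumerate}
For (b), note that new segments with different $i$ are nested. A segment $[c,d]_\zeta$ of $\mathfrak m$ with $c\ge1$ satisfies $d\le a_k$ or $c\ge a_k+2$ for every $k$. So neither it nor its dual is linked with a new segment. Finally, the two new segments with index $i$ are linked only if $a_{2i-1}>a_{2i}$, and then each of them occurs once.

For $\seg=[a,b]_\rho$ and $\seg'=[a',b']_{\rho'}$, with $\rho,\rho'$ unitary, we have $L(s,\seg)=L(s+b,\rho)$ and
\begin{equation}\label{eq: RS}
L(s,\seg\otimes\seg')=\prod_{i=0}^{\min(b-a,\,b'-a')}L(s+b+b'-i,\rho\otimes\rho').
\end{equation}
To get $L(s,\wedge^2\seg)$, take $\seg'=\seg$ and replace $\rho\otimes\rho$ by $\wedge^2\rho$ for even $i$ and by $\Sym^2\rho$ for odd $i$.

By (C3) and (a), no segment of $\phi$ ends at $\nu^{-\frac32}$. Hence $L(\frac32,\phi)\ne\infty$.

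Suppose that \eqref{eq: RS} has a pole at $s=2$ for some $\seg,\seg'$ in $\phi$. Then $\rho'=\rho^\vee$, and the pole comes from the factor $i=b+b'+2$. We claim that $\seg=\seg'$, and that this segment has multiplicity one and lies on a bad line. If $i>0$ then $\seg$ and $\seg'^\vee$ are linked, and the claim follows from (b). If $i=0$ then, for some $\xi$, $\seg$ ends at $\xi\nu^{-1}$ and $\seg'^\vee$ begins at $\xi\nu$. Neither $\seg$ nor $\seg'$ has one of the extra ends $\zeta^-$ of (a). Otherwise a segment of $\mathfrak m$ would begin at $\zeta\nu^{\frac32}$, contrary to (C2). Hence $\lambda(\xi)<\lambda(\xi\nu^{\pm1})$. By (C1), $\xi$ is orthogonal and exactly one segment ends at $\xi\nu^{-1}$. Both $\seg$ and $\seg'$ end there, so the claim follows again.

A pole of $L(s,\wedge^2\phi)$ at $s=2$ can therefore only come from the factor $i=2b+2$ of $L(s,\wedge^2\seg)$, with $\seg$ on a bad line. This factor is $L(0,\wedge^2\rho)$ if $\rho$ is orthogonal and $L(0,\Sym^2\rho)$ if $\rho$ is symplectic. Both are finite. Thus $\LL(0,\phi)\ne\infty$.

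If (C3) is strict then $\phi=\phi_{\St}\oplus\phi_1$, where $\phi_{\St}$ is the parameter of $\St$. By \eqref{eq: RS}, the finiteness of $\LL(0,\phi)$ implies that of $L(\frac32,\phi_1)$, $L(\frac52,\phi_1)$ and $L(2,\wedge^2\phi_1)$. Hence $\phi'=\nu^{\hf}\oplus\nu^{-\hf}\oplus\phi_1$ also satisfies $\LL(0,\phi')\ne\infty$. The root numbers of $\phi$ and $\phi'$ are opposite, since $\epsilon(\hf,\St,\psi)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Part (1) follows from Propositions \ref{prop: D} and \ref{prop: unique}.

Let $\mathcal E(\lambda)$ be the set of $\sigma\in\mathcal E$ which satisfy \eqref{eq: c}. If $\phi$ is symplectic and $\LL(0,\phi)\ne\infty$, then $\sigma_\phi\in\mathcal E(\supp\phi)$ by Proposition \ref{prop: deform}. Part (4) now follows from Proposition \ref{prop: necessary} and Lemma \ref{lem: param}.

By Proposition \ref{prop: necessary}, $\mathcal E$ is the disjoint union of the $\mathcal E(\lambda)$ with $\lambda$ satisfying (C1)--(C3). Moreover, every element of $\mathcal E(\lambda)$ is $\sigma(\lambda,\eta)$ for a datum satisfying (C4). There are two such $\eta$ if (C3) is strict, and one otherwise. Lemma \ref{lem: param} gives the same number of representations $\sigma_\phi$ in $\mathcal E(\lambda)$. When there are two they are inequivalent. Otherwise they would be the same space of functions, by part (1), and \eqref{eq: three} would hold on it with both signs.

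This proves part (3). It also shows that every $\sigma\in\mathcal E$ is some $\sigma_\phi$. Part (2) follows from Proposition \ref{prop: deform} and part (1).
\end{proof}

\begin{corollary}\label{cor: generic}
Let $\pi$ be an irreducible generic representation of $\GL_{2n}$ of metaplectic type. Then $I(\pi,\hf)$ has an irreducible distinguished quotient if and only if
\[
L(\tfrac32,\pi)\,L(2,\pi,\wedge^2)\ne\infty.
\]
Every such quotient lies in $\mathcal E$. In particular, $\LQ(\pi)\in\mathcal E$ whenever $\pi$ is unitary.
\end{corollary}

\begin{proof}
By (F3), the irreducible quotients of $I(\pi,\hf)$ are the irreducible subrepresentations of $I(\pi,-\hf)$. These are weakly generic. If one of them is distinguished, then $\supp\pi$ satisfies (C1)--(C3), and the last assertion of Lemma \ref{lem: param} gives the finiteness. The converse follows from Proposition \ref{prop: deform}. If $\pi$ is unitary then its exponents $s_i$ lie in $(-\hf,\hf)$ \cite{Tad86}. So the $L$-values are finite and $I(\pi,\hf)$ is a standard module.
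\end{proof}

\section{Proof of Proposition \ref{prop: unique}}\label{sec: unique}

\subsection{Removing the largest exponent}
Fix $\rho$ with $y=e(\rho)>\hf$. Suppose that neither $\rho^+$ nor its dual occurs in the words of $\gamma'$. By (F1), the part of $\mu^*(Z_\rho^{\times m}\rtimes\gamma')$ whose first factor has support $m(\rho^-+\rho^+)$ is
\begin{equation}\label{eq: top}
Z_\rho^{\times m}\otimes\gamma'.
\end{equation}
Indeed, the letter $\rho^+$ can only come from a term with $\tau_1=Z_\rho$. The representation $Z_\rho^{\times m}$ is irreducible. So if $\gamma'$ is irreducible, then $Z_\rho^{\times m}\rtimes\gamma'$ has a unique irreducible subrepresentation. It has multiplicity one, and it is the only constituent which contributes to \eqref{eq: top}.

\begin{lemma}\label{lem: peel}
Let $\gamma$ be irreducible and weakly generic. Suppose that $\varepsilon_{\rho^+}(\gamma)=0$ and that $c_\gamma(\xi)=0$ whenever $e(\xi)>y+\hf$. Put $m=c_\gamma(\rho^+)$. Then $\gamma\hra Z_\rho^{\times m}\rtimes\gamma'$ with $\gamma'$ irreducible and weakly generic.
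\end{lemma}

\begin{proof}
Let $m>0$. We claim that $\rho^+$ occurs in some word of $\gamma$. A generic constituent of the Siegel Jacquet module has $\rho^+$ or $(\rho^+)^\vee$ in its support. In the second case it has a word ending with $(\rho^+)^\vee$, because this letter has minimal exponent. By (F6), $\rho^+\rtimes1$ is irreducible. Hence, by transitivity of Jacquet modules, replacing the last letter by $\rho^+$ gives another word of $\gamma$. This proves the claim.

By (F2), $\gamma\hra\tau\rtimes1$ with $\tau$ irreducible and $\rho^+\in\supp\tau$. Since $\rho^+$ has maximal exponent, (F4) gives $\gamma\hra Z(\seg)\rtimes\gamma_1$, where $\seg$ ends at $\rho^+$ and $\gamma_1$ is irreducible. By \eqref{eq: wh}, $\gamma_1$ is weakly generic and $\seg$ has length at most two. The length is not one, since $\varepsilon_{\rho^+}(\gamma)=0$. So $Z(\seg)=Z_\rho$. As $Z_\rho\times\rho^+\simeq\rho^+\times Z_\rho$, we have $\varepsilon_{\rho^+}(\gamma_1)=0$ by (F2). We conclude by induction on $m$.
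\end{proof}

Now let $(\lambda,\eta)$ be a datum in which $\rho$ occurs and has maximal exponent. We write
\begin{equation}\label{eq: sigmak}
m=\lambda(\rho),\qquad\lambda_k=\lambda-k(\rho+\rho^\vee),\qquad\sigma_k=\sigma(\lambda_k,\eta)\qquad(0\le k\le m).
\end{equation}

\begin{lemma}\label{lem: truncate}
We have $\varepsilon_{\rho^+}(\sigma_k)=0$, and $\sigma_k$ is the unique irreducible subrepresentation of $Z_\rho^{\times(m-k)}\rtimes\sigma_m$. Moreover, $h(\sigma_0)\le h(\sigma_1)\le\dots\le h(\sigma_m)$.
\end{lemma}

\begin{proof}
We have $\sigma_k\le Z_\rho^{\times(m-k)}\rtimes D(\lambda_m,\eta)$, and by (F1) no word of the right-hand side starts with $\rho^+$. Lemma \ref{lem: peel} gives $\sigma_k\hra Z_\rho^{\times(m-k)}\rtimes\gamma'$ with $\gamma'$ irreducible and weakly generic. By \eqref{eq: top}, $\gamma'\le D(\lambda_m,\eta)$, so $\gamma'=\sigma_m$. This proves the first assertion. It implies that $\sigma_k\hra Z_\rho\rtimes\sigma_{k+1}$ for $k<m$.

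By (F3), $\sigma_k$ is a quotient of $\xi\rtimes\gamma$, where $\xi=(\rho^-)^\vee$ and $\gamma=(\rho^+)^\vee\rtimes\sigma_{k+1}$. Apply Lemma \ref{lem: orbits}, and let $d$ be the degree of $\rho$. Since $\xi$ is cuspidal, only terms with $a=d$, $b=d$ or $2c=d$ can be non-zero. The last case is excluded by (F7).

A cuspidal representation has no non-zero form transforming by a character of $\GL_{a_1}\times\GL_{a_2}$ unless $\abs{a_1-a_2}\le1$ (see \cite[\S3]{Mat}). So in the first case \eqref{eq: central} would give $e(\xi)\ge0$, whereas $e(\xi)=\hf-y<0$.

There remains the term $b=d$. It involves only the part of the Jacquet module of $\gamma$ with first factor $\xi^\vee\nu=\rho^+$. Since $\varepsilon_{\rho^+}(\sigma_{k+1})=0$, this part is $\rho^+\otimes\sigma_{k+1}$. Hence $h(\sigma_k)\le h(\sigma_{k+1})$.
\end{proof}

\subsection{Small exponents}
By Lemma \ref{lem: truncate} and induction, it suffices to prove Proposition \ref{prop: unique} when all exponents in $\lambda$ lie in $[-\hf,\hf]$. Let $\sigma=\sigma(\lambda,\eta)$. The map $\tran$ induces a linear map $\Hom_H(\sigma,1)\to\Hom_N(\sigma,\psi_N)$, whose target is a line. We show that it is injective.

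Suppose that $\sigma\subset C^{\smth}(H\bs G)$ and $\tran\sigma=0$. Let $i$ be minimal with $J_i\sigma=0$, so that $0<i<2n$. By Lemma \ref{lem: vanish}, the non-zero form $f\mapsto J_{i-1}f(e)$ factors through the Jacquet module for $\GL_i\times\Sp_{2n-i}$, and it is a Whittaker functional for $\GL_i$.

The element $\diag(aI_i,I_{2n-i})$ acts on this form by its modulus on $H_{N_{i-1}}\bs N_{i-1}$, which is $\prod_{k<i}\abs{a}^{\dim Y_k}$. Here $\dim Y_k$ equals $2n-k+1$ for odd $k$ and $2n-k$ for even $k$. The normalizing factor of the Jacquet module is $\prod_{k\le i}\abs{a}^{2n-k+1}$. Hence $\mu^*(\sigma)$ has a constituent $\tau\otimes\gamma$, with $\tau$ generic of degree $i$, such that $\tau\nu^{\hf}$ has central character $\abs{\cdot}^x$, where
\begin{equation}\label{eq: x}
x=\frac i2-\Big\lfloor\frac{i-1}2\Big\rfloor-(2n-i+1)\le-(2n-i).
\end{equation}

On the other hand, $\sigma\le Z_{\rho_1}\times\dots\times Z_{\rho_r}\times\pi_0\nu^{\hf}\rtimes1$. Apply (F1) to each factor. Then $x$ is the sum of the real exponents of the central characters of the $(\tau_1\times\tau_3^\vee)\nu^{\hf}$.

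A factor of $\pi_0\nu^{\hf}$ is either $\zeta^+$ with $\zeta$ unitary, or $\St\nu^{\hf}$. In both cases $\tau_1\nu^{\hf}$ and $\tau_3^\vee\nu^{\hf}$ have non-negative central exponents. For a factor $Z_\zeta$, genericity forces $\tau_1$ to be empty or $\zeta^-$, and $\tau_3$ to be empty or $\zeta^+$. The contribution is zero unless exactly one of them is empty. In that case it is $\pm e(\zeta)\deg\zeta\ge-\hf\deg\tau_2$.

The degrees of all the $\tau_2$ add up to $2n-i$. So $x\ge-\hf(2n-i)$, which contradicts \eqref{eq: x}. This completes the proof of Proposition \ref{prop: unique}.

\section{Proof of Proposition \ref{prop: necessary}}\label{sec: necessary}

\subsection{A consequence of distinction}
In \S\ref{sec: unique} we extracted $Z_\rho$ from a weakly generic representation. Distinction allows us to extract $Z_{\rho^\vee}$. Having both will force an induced representation to be irreducible.

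\begin{lemma}\label{lem: rule}
Let $\sigma$ be irreducible and distinguished, and let $e(\rho)>\hf$. Put $\xi=(\rho^+)^\vee$ and $k=\varepsilon_\xi(\sigma)$. Then $\sigma\hra Z_{\rho^\vee}^{\times k}\rtimes\gamma$ for some irreducible $\gamma$.
\end{lemma}

\begin{proof}
Note that $Z_{\rho^\vee}=Z([0,1]_\xi)$. Choose $\sigma\hra\tau\rtimes\gamma_0$ with $\tau,\gamma_0$ irreducible, where $\tau$ is supported in $\{\xi,\xi\nu\}$ and has maximal degree. Then no word of $\gamma_0$ starts with $\xi$ or $\xi\nu$. By (F3), $\tau^\vee\rtimes\gamma_0$ is distinguished. Let $\alpha\otimes\beta\otimes\kappa$ be as in Lemma \ref{lem: orbits}. Each factor is supported in $\{\rho^+,\rho^-\}$. We claim that each contains at least as many letters $\rho^-$ as letters $\rho^+$.

For $\alpha$ this holds because its average exponent is at most $\hf<e(\rho)$, by \eqref{eq: central}. For $\kappa$ it follows from (F7). The letters $\rho^+$ and $\rho^-$ of $\beta$ correspond to the letters $\xi\nu$ and $\xi\nu^2$ of $\beta^\vee\nu$. No word of $\beta^\vee\nu$ starts with $\xi\nu$, since this is true of $\gamma_0$. So the claim for $\beta$ follows from (F5).

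Thus $\xi\nu$ occurs in $\tau$ at least as often as $\xi$. By (F5), $\tau\hra Z_{\rho^\vee}^{\times r}\times\tau'$ with $\varepsilon_\xi(\tau')=0$. Hence $\sigma\hra Z_{\rho^\vee}^{\times r}\rtimes\gamma$ for an irreducible $\gamma\le\tau'\rtimes\gamma_0$. The duals of $\xi$ and $\xi\nu$ have positive exponents, so (F1) gives $\varepsilon_\xi(\gamma)=0$. By (F1) and (F2), $r=\varepsilon_\xi(\sigma)$.
\end{proof}

\begin{lemma}\label{lem: key}
Let $\sigma=\sigma(\lambda,\eta)$ be distinguished. Let $\rho$ have maximal exponent in $\lambda$, with $e(\rho)>\hf$, and use the notation \eqref{eq: sigmak}. Suppose that $j=\lambda(\rho\nu^{-1})<m$. Then there are an integer $k$ with $m-j\le k\le m$ and an irreducible $\gamma\subset Z_\rho^{\times(m-k)}\rtimes\sigma_m$ such that $Z_\rho^{\times k}\rtimes\gamma$ is irreducible and
\begin{equation}\label{eq: key}
\varepsilon_{(\rho^-)^\vee}(\gamma)+\iota(\rho^-)+\lambda_k(\rho\nu^{-2})\le j.
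\end{equation}
\end{lemma}

\begin{proof}
Take $\xi$, $k$ and $\gamma$ from Lemma \ref{lem: rule}. The generic constituent of the Siegel Jacquet module of $\sigma$ contains $m$ letters $\xi$ and $j$ letters $\xi\nu$. By (F4), $k\ge m-j$. Also $c_\gamma(\rho^+)=m-k$, so $k\le m$, and $c_\gamma$ is given by \eqref{eq: c} with $\lambda_k$ in place of $\lambda$.

By \eqref{eq: wh}, $\gamma$ is weakly generic. Since $e(\rho)>\hf$, the letter $\rho^+$ is not linked with the segment of $Z_{\rho^\vee}$. Hence $\varepsilon_{\rho^+}(\gamma)=0$, by (F2) and Lemma \ref{lem: truncate}. Lemma \ref{lem: peel} gives $\gamma\subset Z_\rho^{\times(m-k)}\rtimes\gamma'$ with $\gamma'$ irreducible. By (F3), $\sigma$ is a quotient of
\[
Z_\rho^{\times k}\rtimes\gamma\ \subset\ Z_\rho^{\times m}\rtimes\gamma'.
\]
By Lemma \ref{lem: truncate}, $\mu^*(\sigma)\ge Z_\rho^{\times m}\otimes\sigma_m$. Comparing with \eqref{eq: top}, we see that $\gamma'=\sigma_m$. So $\sigma$ is the unique irreducible subrepresentation of $Z_\rho^{\times k}\rtimes\gamma$, it has multiplicity one, and it is also a quotient. Therefore $\sigma=Z_\rho^{\times k}\rtimes\gamma$.

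In particular,
\[
\mu^*(\sigma)\ge\xi^{\times k}\otimes\big((\rho^-)^{\times k}\rtimes\gamma\big).
\]
On the other hand, $\sigma\hra\xi^{\times k}\rtimes\sigma'$ with $\sigma'$ irreducible and $\varepsilon_\xi(\sigma')=0$. As $\xi\ne\xi^\vee$, (F1) shows that the part of $\mu^*(\sigma)$ with first factor $\xi^{\times k}$ is irreducible. Hence $(\rho^-)^{\times k}\rtimes\gamma$ is irreducible, and so is $\rho^-\rtimes\gamma$.

Apply Lemma \ref{lem: irred} to $\rho^-\rtimes\gamma$. By \eqref{eq: c}, the right-hand side of its inequality is
\[
2(m-k+j)-(m-k)-\big(j+\lambda_k(\rho\nu^{-2})\big)=m-k+j-\lambda_k(\rho\nu^{-2}).
\]
Since $\varepsilon_{\rho^-}(\gamma)\ge m-k$, we obtain \eqref{eq: key}.
\end{proof}

\subsection{A parity lemma}
Let $\zeta$ be either symplectic or the trivial character of $\GL_1$. Given a datum $(\lambda,\eta)$, let $\lambda^\flat$ be obtained by deleting the line $\zeta\nu^{\hf+\Z}$ from $\lambda$. Put $\eta^\flat=0$ if $\zeta$ is trivial and $\eta^\flat=\eta$ otherwise, and let $D^\flat=D(\lambda^\flat,\eta^\flat)$. The words of $D^\flat$ have no letters on the line $\zeta\nu^\Z$. We will use the fact that $\LQ(\St\times\pi)$ is a quotient of $\St\nu^{\hf}\rtimes\LQ(\pi)$ for tempered $\pi$. It shows that in both cases
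\begin{equation}\label{eq: flat}
D(\lambda,\eta)\le\tau'\rtimes D^\flat\quad\text{for some $\tau'$ supported on $\zeta\nu^\Z$}.
\end{equation}

\begin{lemma}\label{lem: parity}
Suppose that $\lambda=\lambda^\flat+j(\zeta^++\zeta^-)$ and that $\sigma=\sigma(\lambda,\eta)$ satisfies $\varepsilon_{\zeta\nu^{-1}}(\sigma)=0$. Then $\sigma$ is the unique irreducible subrepresentation of
\[
\Delta([-1,0]_\zeta)^{\times j}\rtimes\sigma(\lambda^\flat,\eta^\flat).
\]
If moreover $\zeta$ is symplectic and $\sigma$ is distinguished, then $j$ is even.
\end{lemma}

\begin{proof}
The generic constituent of the Siegel Jacquet module has a word which starts with $j$ letters $\zeta$ followed by $j$ letters $\zeta\nu^{-1}$. So $\sigma\hra\tau\rtimes\gamma$ with $\tau,\gamma$ irreducible and $\supp\tau=j(\zeta+\zeta\nu^{-1})$. By (F5), $\tau=\Delta([-1,0]_\zeta)^{\times j}$. By \eqref{eq: flat} and (F1), $\gamma\le D^\flat$. As $\gamma$ is weakly generic, $\gamma=\sigma(\lambda^\flat,\eta^\flat)$. In (F1) for $\tau\rtimes\gamma$, a non-empty $\tau_3^\vee$ contains the letter $\zeta\nu$. Hence $\tau\otimes\gamma$ occurs only once in $\mu^*(\tau\rtimes\gamma)$, and the first assertion follows.

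Suppose that $\sigma$ is distinguished, and apply Lemma \ref{lem: orbits} to $\tau^\vee\rtimes\gamma$. We have $b=0$, since $\gamma$ has no letters on $\zeta\nu^\Z$. The representation $\kappa$ is a product of copies of $\zeta$ and $\Delta([0,1]_\zeta)$, hence generic. By (F7), $c=0$. So $\alpha=\tau^\vee$, and \eqref{eq: central} forces $a_1=a_2$. Thus $\alpha\nu^{-\hf}=\Delta([-\hf,\hf]_\zeta)^{\times j}$ is of metaplectic type. If $\zeta$ is symplectic, the parameter of $\Delta([-\hf,\hf]_\zeta)$ is orthogonal. So $j$ is even by Theorem \ref{thm: Mat}.
\end{proof}

\subsection{The first three conditions}
Let $\sigma\in\mathcal E$. By Proposition \ref{prop: D}, $\sigma=\sigma(\lambda,\eta)$. Let $y\ge1$. By Lemma \ref{lem: truncate}, we still get a distinguished representation if we delete from $\lambda$ all elements whose exponent exceeds $y$ in absolute value. We call this \emph{truncation at $y$}.

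Let $\zeta$ satisfy the hypothesis of (C1). Passing to the dual, we may assume that $e(\zeta)\ge0$. Put $\rho=\zeta\nu$ and truncate at $e(\rho)$. This does not change the multiplicities of $\zeta$ and $\zeta\nu^{\pm1}$. Apply Lemma \ref{lem: key}, with $j=\lambda(\zeta)$.

If $\zeta$ is not self-dual then $\lambda_k(\zeta\nu^{-1})=\lambda(\zeta\nu^{-1})>j$, contrary to \eqref{eq: key}. So $\zeta$ is self-dual. The segments of $Z_\rho$ and $Z_{\rho^\vee}$ are then linked. If $k\ge2$, then $Z_\rho^{\times k}\rtimes\gamma$ has the same constituents as $Z_\rho^{\times(k-1)}\times Z_{\rho^\vee}\rtimes\gamma$, which is reducible. Hence $k=1$ and $m=j+1$. Now $\lambda_k(\zeta\nu^{-1})=j$, and \eqref{eq: key} gives $\iota(\zeta^+)=0$. So $\zeta$ is orthogonal. This proves (C1).

Next let $\zeta$ be self-dual, and suppose that $\rho=\zeta\nu^{\frac32}$ satisfies $\lambda(\rho)>j=\lambda(\zeta^+)$. Truncate at $\frac32$ and apply Lemma \ref{lem: key}. Since $\lambda_k(\rho\nu^{-2})=\lambda(\zeta^-)=j$, we get
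\[
\iota(\zeta\nu)=0,\qquad\varepsilon_{\zeta\nu^{-1}}(\gamma)=0.
\]
The first equality says that $\zeta$ is not the trivial character. This proves (C3). As $\zeta\nu^{-1}$ is not linked with $[1,2]_\zeta$, the second equality and (F2) give $\varepsilon_{\zeta\nu^{-1}}(\sigma_m)=0$. Moreover, $\sigma_m$ is distinguished by Lemma \ref{lem: truncate}. If $\zeta$ is symplectic, Lemma \ref{lem: parity} shows that $j$ is even. This proves (C2).

\subsection{The last condition}
Suppose that $\sigma=\sigma(\lambda,\eta)$ is distinguished, that $\lambda(\nu^{\frac32})=\lambda(\nu^{\hf})=j$, and that $j-\eta$ is odd. Then $j\ge1$, and $(\lambda,1-\eta)$ is a datum satisfying (C4). If $\sigma\simeq\sigma(\lambda,1-\eta)$ we are done. We assume that this is not the case and derive a contradiction. By Lemma \ref{lem: truncate}, all these assumptions survive truncation at $\frac32$, which we now perform. In this subsection segments lie on the line $\nu^\Z$, and we omit the subscript.

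\emph{Step 1: $\varepsilon_{\nu^{-1}}(\sigma)>0$.} Use \eqref{eq: sigmak} with $\rho=\nu^{\frac32}$ and $m=j$. Put $\tilde\sigma=\sigma(\lambda_m,1-\eta)$. By Lemma \ref{lem: truncate}, $\tilde\sigma\not\simeq\sigma_m$.

The number of factors $Z_{\nu^{\pm1/2}}$ in $D(\lambda_m,1-\eta)$ is even. We may group them into products $Z([0,1])\times Z([-1,0])$. By \eqref{eq: wh}, only the constituent $Z([0,1]+[-1,0])$ of such a product can contribute to $\tilde\sigma$. It is the Langlands quotient of $\Delta([0,1])\times\Delta([-1,0])$ \cite{Tad86}. It follows that $\tilde\sigma\le\Delta([0,1])^{\times j}\rtimes D^\flat$. By (F1), $\varepsilon_{\nu^{-1}}(\tilde\sigma)=0$.

If also $\varepsilon_{\nu^{-1}}(\sigma_m)=0$, Lemma \ref{lem: parity} would give $\sigma_m\simeq\tilde\sigma$. So $\varepsilon_{\nu^{-1}}(\sigma_m)>0$. Since $\sigma\hra Z([1,2])^{\times m}\rtimes\sigma_m$, Step 1 follows from (F2).

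\emph{Step 2: no word of $\sigma'=\sigma(\lambda-\nu^{\hf}-\nu^{-\hf},\eta)$ starts with $\nu^{-1}$ or $\nu^0$.} Write $j-1-\eta=2l$. We have
\[
\sigma'\le Z([1,2])\times\omega_1^{\times l}\times\omega_2^{\times\eta}\rtimes D^\flat,
\]
where
\begin{align*}
\omega_1&=Z([1,2])\times Z([0,1])\times Z([-1,0])\times Z([-2,-1]),\\
\omega_2&=Z([1,2])\times\Delta([-1,0]).
\end{align*}
By \eqref{eq: wh} we may replace each $\omega_i$ by its unique constituent whose segments have length at most two. For $\omega_1$ this is the Langlands quotient of $\Delta([-1,2])\times\Delta([-2,1])$ \cite{Tad86}. The constituents of $\omega_2$ are $Z([0,2]+[-1,-1])$ and $Z([1,2]+[0,0]+[-1,-1])$. We retain the second, whose words have exponents $(1,2,0,-1)$, $(1,0,2,-1)$ and $(1,0,-1,2)$.

The words of all the general linear factors now start with $\nu$ or $\nu^2$, and end with $\nu^{-2}$, $\nu^{-1}$ or $\nu^2$. Step 2 follows from (F1).

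\emph{Step 3.} By Step 1, $\sigma\hra\nu^{-1}\rtimes\gamma$ with $\gamma$ irreducible. So $\nu\rtimes\gamma$ is distinguished. In Lemma \ref{lem: orbits} the case $a=1$ is excluded by \eqref{eq: central}, so $b=1$. Hence a Jacquet module of $\sigma$ contains $\nu^{-1}\otimes\nu^0\otimes\gamma'$ with $\gamma'$ irreducible and distinguished.

By \eqref{eq: wh}, $\sigma\le Z([0,1])\rtimes\sigma'$. By Step 2 and (F1), the letters $\nu^{-1}$ and $\nu^0$ both come from the factor $Z([0,1])$. Hence $\gamma'=\sigma'$. But the multiset $\lambda-\nu^{\hf}-\nu^{-\hf}$ violates (C3), so $\sigma'$ is not distinguished. This contradiction completes the proof of Proposition \ref{prop: necessary}.

\appendix

\section{An orbit lemma}

We specialize the geometric lemma, in the form given by Offen \cite[\S4]{Off}, to the maximal parabolic subgroups of $G$. We write $r$ for Jacquet modules.

\begin{lemma}\label{lem: orbits}
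Let $\tau$ and $\gamma$ be representations of $\GL_k$ and $\Sp_{2n-k}$. Then
\[
h(\tau\rtimes\gamma)\le\sum\dim\Hom_S\big(r_{a,b,2c}(\tau)\otimes r_b(\gamma),\chi\big).
\]
The sum is over $a_1,a_2,b,c\ge0$ such that $a+b+2c=k$ and $n_i=n-a_i-b-c\ge0$, where $a=a_1+a_2$. Here
\[
S=\GL_{a_1}\times\GL_{a_2}\times\GL_b\times\Sp_c\times\Sp_{n_1}\times\Sp_{n_2},
\]
with $\GL_b$ embedded diagonally in the two blocks of size $b$. On the first three factors $\chi=\nu^{\frac{1-u}2}\otimes\nu^{\frac{1+u}2}\otimes\nu$, where $u=a_1-a_2$.

In particular, if $\tau\rtimes\gamma$ is distinguished, then for some term there are irreducible constituents $\alpha\otimes\beta\otimes\kappa\le r_{a,b,2c}(\tau)$ and $\beta^\vee\nu\otimes\gamma'\le r_b(\gamma)$ such that $\alpha$, $\kappa$ and $\gamma'$ are distinguished by $(\GL_{a_1}\times\GL_{a_2},\chi)$, $(\Sp_c,1)$ and $(\Sp_{n_1}\times\Sp_{n_2},1)$ respectively. The central character of $\alpha$ is
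\begin{equation}\label{eq: central}
\abs{\cdot}^{(a-u^2)/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y\subset V$ be isotropic of dimension $k$. Put $a_i=\dim Y\cap V_i$, and let $2c$ be the rank of $\langle x,\theta y\rangle$ on $Y$. By Witt's theorem, applied to the projections $Y\to V_i$, these numbers determine the $H$-orbit of $Y$. We can write $Y=A\oplus B'\oplus C$, where $A=Y\cap\theta Y$ and $A\oplus B'=Y\cap(\theta Y)^\perp$. The dimensions are $a$, $b$ and $2c$. The parabolic subgroup $Q$ stabilizing the isotropic flag
\[
A\subset A\oplus B'\subset Y\subset Y\oplus\theta B'
\]
has a $\theta$-stable Levi subgroup
\[
L=\GL(A)\times\GL(B')\times\GL(C)\times\GL(\theta B')\times\Sp(V''),
\]
where $\dim V''\cap V_i=2n_i$, and $H_L=S$. By \cite[\S4]{Off}, the $H$-invariant forms on the subquotient of $\tau\rtimes\gamma$ attached to this orbit form the displayed $\Hom$ space, with $\chi=\delta_{H_Q}\delta_Q^{-\hf}$.

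To compute $\chi$, identify the Lie algebra of $G$ with $\Sym^2V$ and decompose the nilradical of $Q$ under the center of $L$. Two root spaces of the nilradical which are exchanged by $\theta$ contribute equally to $\delta_{H_Q}^2$ and to $\delta_Q$. Those which $\theta$ maps to the opposite nilradical contribute nothing to $\delta_{H_Q}$. They contribute nothing to $\delta_Q$ either, because their sum is a self-dual $S$-module. The sum of the remaining ones is
\[
\Sym^2A\oplus(A\otimes V'')\oplus(B'\otimes\theta B').
\]
So $\chi^2$ is the quotient of the moduli of $S$ on the $+1$ and $-1$ eigenspaces of $\theta$ in this sum. On the center of $\GL_{a_1}$ its exponent is
\[
a_1(a_1+1)-a_1a_2+2a_1(n_1-n_2)=a_1(1-u).
\]
By symmetry it is $a_2(1+u)$ on the center of $\GL_{a_2}$. On the center of $\GL_b$ it is $2b$, because $\theta$ has trace $b$ on $B'\otimes\theta B'$.
\end{proof}

\section{An irreducibility lemma}

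\begin{lemma}\label{lem: irred}
Let $e(\xi)>0$ and let $\gamma$ be an irreducible subrepresentation of some $\xi_1\times\dots\times\xi_l\rtimes1$. If $\xi\rtimes\gamma$ is irreducible, then
\[
\varepsilon_\xi(\gamma)+\varepsilon_{\xi^\vee}(\gamma)+\iota(\xi)\le2c_\gamma(\xi)-c_\gamma(\xi\nu)-c_\gamma(\xi\nu^{-1}).
\]
\end{lemma}

\begin{proof}
Consider the standard intertwining operators
\[
A(s):\xi\nu^s\rtimes\gamma\to\xi^\vee\nu^{-s}\rtimes\gamma,\qquad
A'(s):\xi^\vee\nu^{-s}\rtimes\gamma\to\xi\nu^s\rtimes\gamma.
\]
We use their functoriality and their factorization along reduced expressions \cite[IV.1, IV.3]{Wal}. We also use the following facts in rank one, for cuspidal data (see \cite[\S5.4]{Sil}). The operator $\zeta\nu^s\times\zeta'\to\zeta'\times\zeta\nu^s$ is holomorphic at $s=0$ if $\zeta\ne\zeta'$. If $\zeta=\zeta'$ it has a simple pole with invertible residue. The operator $\zeta\nu^s\rtimes1\to\zeta^\vee\nu^{-s}\rtimes1$ is holomorphic at $0$ if $\zeta\ne\zeta^\vee$. In the holomorphic cases, the product with the reverse operator vanishes at $0$ if the induced representation is reducible.

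The product $A'(s)A(s)$ is a scalar. It is the product of the rank one scalars for $\xi\nu^s\rtimes1$ and for the pairs $(\xi\nu^s,\xi_i)$ and $(\xi^\vee\nu^{-s},\xi_i)$. Hence its order at $s=0$ is at least
\[
\iota(\xi)+c_\gamma(\xi\nu)+c_\gamma(\xi\nu^{-1})-2c_\gamma(\xi).
\]
If $\xi\rtimes\gamma$ is irreducible, then so is $\xi^\vee\rtimes\gamma$. The leading coefficients of $A$ and $A'$ are then isomorphisms, and the order of $A'A$ is the sum of their orders. By symmetry, it suffices to show that $A(s)$ has order at most $-k$ at $s=0$, where $k=\varepsilon_{\xi^\vee}(\gamma)$.

Put $\tau=(\xi^\vee)^{\times k}$ and embed $\gamma$ in some $\tau\rtimes\gamma_0$. Then $A(s)$ is the restriction to $\xi\nu^s\rtimes\gamma$ of the composite
\[
\xi\nu^s\times\tau\rtimes\gamma_0\xrightarrow{A_1(s)}\tau\times\xi^\vee\nu^{-s}\rtimes\gamma_0\xrightarrow{A_2(s)}\xi^\vee\nu^{-s}\times\tau\rtimes\gamma_0.
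\]
The operator $s^kA_2(s)$ is holomorphic and invertible at $0$. So it is enough to show that the restriction of $A_1(s)$ to $\xi\nu^s\rtimes\gamma$ has order at most zero.

Let $Q$ be the parabolic subgroup from which $\xi\nu^s\rtimes\gamma$ is induced, and let $\bar U_Q$ be the opposite unipotent radical. At a suitable Weyl element, the value of $A_1(s)f$ is obtained by integrating $f$ over a closed subgroup of $\bar U_Q$ and evaluating the resulting element of $\xi\otimes(\tau\rtimes\gamma_0)$ at the identity. Choose $v\in\xi\otimes\gamma$ with $v(e)\ne0$. Take the holomorphic section $f_s$ which is supported in $Q\bar U_Q$, and whose restriction to $\bar U_Q$ is $v$ times the characteristic function of a compact open subgroup. The value in question is then a positive multiple of $v(e)$, independent of $s$. The lemma follows.
\end{proof}

\begin{thebibliography}{MVW}

\bibitem[AM]{AM} U. K. Anandavardhanan and N. Matringe, \emph{Test vectors for local periods}, Forum Math. \textbf{29} (2017); arXiv:1607.04145.

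\bibitem[CPS]{CPS} J. W. Cogdell and I. I. Piatetski-Shapiro, \emph{Derivatives and $L$-functions for $\GL_n$}, Representation theory, number theory, and invariant theory, Progr. Math. \textbf{323}, Birkh\"auser, 2017, 115--173.

\bibitem[Del]{Del} P. Delorme, \emph{Constant term of smooth $H_\psi$-spherical functions on a reductive $p$-adic group}, Trans. Amer. Math. Soc. \textbf{362} (2010), 933--955.

\bibitem[GRS]{GRS} D. Ginzburg, S. Rallis and D. Soudry, \emph{On a correspondence between cuspidal representations of $\GL_{2n}$ and $\widetilde{\Sp}_{2n}$}, J. Amer. Math. Soc. \textbf{12} (1999), 849--907.

\bibitem[Han]{Han} M. Hanzer, \emph{Generalized Shalika model on $\mathrm{SO}_{4n}(F)$, symplectic linear model on $\Sp_{4n}(F)$ and theta correspondence}, arXiv:1409.6760.

\bibitem[Hen]{Hen} G. Henniart, \emph{Correspondance de Langlands et fonctions $L$ des carr\'es ext\'erieur et sym\'etrique}, Int. Math. Res. Not. (2010), 633--673.

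\bibitem[Jan]{Jan} C. Jantzen, \emph{Jacquet modules of $p$-adic general linear groups}, Represent. Theory \textbf{11} (2007), 45--83.

\bibitem[KT]{KT} S. Kato and K. Takano, \emph{Subrepresentation theorem for $p$-adic symmetric spaces}, Int. Math. Res. Not. (2008); arXiv:0706.0567.

\bibitem[Lag]{Lag} N. Lagier, \emph{Terme constant de fonctions sur un espace sym\'etrique r\'eductif $p$-adique}, J. Funct. Anal. \textbf{254} (2008), 1088--1145.

\bibitem[LM1]{LM} E. Lapid and Z. Mao, \emph{Model transition for representations of metaplectic type}, with an appendix by M. Tadi\'c, Int. Math. Res. Not. (2015); arXiv:1403.6787.

\bibitem[LM2]{LM2} E. Lapid and Z. Mao, \emph{Whittaker--Fourier coefficients of cusp forms on $\widetilde{\Sp}_n$: reduction to a local statement}, Amer. J. Math. \textbf{139} (2017); arXiv:1401.0198.

\bibitem[LMi]{LMi} E. Lapid and A. M\'inguez, \emph{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. \textbf{339} (2018), 113--190.

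\bibitem[Liu]{Liu} B. Liu, \emph{Model transition under local theta correspondence}, arXiv:1601.01669.

\bibitem[Mat]{Mat} N. Matringe, \emph{On the local Bump--Friedberg $L$-function}, J. Reine Angew. Math. \textbf{709} (2015), 119--170; arXiv:1301.0350.

\bibitem[Min]{Min} A. M\'inguez, \emph{Sur l'irr\'eductibilit\'e d'une induite parabolique}, J. Reine Angew. Math. \textbf{629} (2009), 107--131.

\bibitem[MOS]{MOS} A. Mitra, O. Offen and E. Sayag, \emph{Klyachko models for ladder representations}, Doc. Math. \textbf{22} (2017), 611--657; arXiv:1605.09197.

\bibitem[MVW]{MVW} C. M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. \textbf{1291}, Springer, 1987.

\bibitem[Off]{Off} O. Offen, \emph{On parabolic induction associated with a $p$-adic symmetric space}, J. Number Theory \textbf{170} (2017), 211--227.

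\bibitem[SV]{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque \textbf{396} (2017).

\bibitem[Sha]{Sh} F. Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. \textbf{132} (1990), 273--330.

\bibitem[Sil]{Sil} A. J. Silberger, \emph{Introduction to harmonic analysis on reductive $p$-adic groups}, Mathematical Notes \textbf{23}, Princeton University Press, 1979.

\bibitem[Ta1]{Tad86} M. Tadi\'c, \emph{Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case)}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 335--382.

\bibitem[Ta2]{Tad} M. Tadi\'c, \emph{Structure arising from induction and Jacquet modules of representations of classical $p$-adic groups}, J. Algebra \textbf{177} (1995), 1--33.

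\bibitem[Wal]{Wal} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

\bibitem[Zel]{Zel} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980), 165--210.

\end{thebibliography}

\end{document}
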